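\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title{\bf Prequantization, fiber by fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give an elementary proof of Crainic's theorem on the prequantization of
source-simply connected, possibly non-Hausdorff, Lie groupoids with a closed
multiplicative 2-form. The source fibers are prequantized one at a time, with
no regard for smoothness. A covering space argument then supplies the smooth
structure, the connection and the multiplication. The integrability of the
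associated Lie algebroid comes out as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: integrality and monodromy (the classical ingredients)}

The purpose of this paper is to deduce the prequantization theorem for
groupoids \cite[Theorem 5.1]{Cr} from two textbook facts. We first state these
facts, then explain how they combine and compare the result with earlier
proofs.

A \emph{prequantum bundle} for a closed 2-form $\omega$ on a manifold $F$ is a
principal $S^1$-bundle $\pi:Q\rmap F$ with a connection form $\theta$ such that
$d\theta=\pi^*\omega$. We write $Per(\omega)\subset\R$ for the group of
integrals of $\omega$ over smooth maps $S^2\rmap F$. In both statements below,
$F$ is a connected, simply connected, Hausdorff, second countable manifold.

\begin{theorem}[Weil, Kostant \cite{We,Ko}]\label{weil}
A closed 2-form $\omega$ on $F$ has a prequantum bundle if and only if
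$Per(\omega)\subset\Z$.
\end{theorem}

\begin{theorem}[Monodromy]\label{monodromy}
Through each point of a covering space of $F$ there passes exactly one
continuous global section.
\end{theorem}

It is useful to recall the reason for the ``only if'' in Theorem \ref{weil}.
A sphere in $F$, seen as a disc with constant boundary, lifts to a disc in $Q$
whose boundary lies in one fiber. By Stokes' formula, this boundary winds
$\int\omega$ times around the fiber. So the boundary map
$\pi_2(F)\rmap\pi_1(S^1)=\Z$ is integration of $\omega$, and the homotopy
sequence gives
\begin{equation}\label{pi1}
\pi_1(Q)=\Z/Per(\omega),\quad\text{generated by a fiber of }\pi .
\end{equation}

\subsection{From one fiber to all of them}
Let $G$ be a source-simply connected Lie groupoid over $M$, and let $\omega$ be
a closed multiplicative 2-form on $G$. Crainic's theorem says that $(G,\omega)$
has a prequantization, necessarily unique, exactly when $\omega$ has integer
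periods on every source fiber. It also describes the prequantization as a
quotient of the monodromy groupoid $G_\omega$ of a certain Lie algebroid. The
full statement is Theorem \ref{main} below.

Theorem \ref{weil} provides a circle bundle over each source fiber. Their
disjoint union is only a set, and we must give it a smooth structure and a
connection in the directions transverse to the fibers. Locally this is easy,
and the possible ways of doing it differ by germs of \emph{arbitrary} functions
$M\rmap S^1$, modulo constants. Such a germ does not change when we move along
a source fiber. The local solutions therefore form a covering space of each
source fiber. There is a preferred solution at the units, and Theorem
\ref{monodromy} carries it everywhere.

\subsection{Plan of the paper}
Section \ref{families} contains the definitions. In Section
\ref{continuation} we add parameters to Theorem \ref{monodromy}, and in Section
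\ref{smoothing} we use this to add parameters to Theorem \ref{weil}. Neither
section involves groupoids. The main theorem is stated and proved in Section
\ref{groupoids}.

\subsection{Relation to the existing literature}
Weinstein and Xu \cite{WX} treated symplectic groupoids which are already known
to be prequantizable as manifolds. We borrow from them the idea of normalizing
the bundle along the units and obtaining the multiplication from a flat bundle
over the composable pairs. For related results that start from global
integrality conditions, see \cite{LX}. Alcalde Cuesta \cite{Al} studied the
prequantization of submersions with simply connected fibers in terms of
spherical periods, with applications to certain symplectic groupoids.

The criterion in terms of source fibers is due to Crainic and Zhu \cite{CZ} for
symplectic groupoids, and to Crainic \cite{Cr} in general. The proof in
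\cite{Cr} has two main steps. First, an algebroid is integrated by computing
its monodromy groups and applying the criterion of Crainic and Fernandes
\cite{CF}. Second, the connection is built on a Banach manifold of paths and
shown to descend, using \cite{BCWZ}. Both steps have since received other
proofs. The first is covered by Lackman's van Est theorem for groupoid modules
\cite{La}, which rests on sheaf cohomology of stacks. The second is covered by
the van Est theorem for the Weil algebra \cite{AC}, or by the infinitesimal
description of multiplicative forms \cite{BC}.

None of these results is used here. Existence and uniqueness are proved without
Lie algebroids, path spaces or van Est maps, and the bundle and its connection
are obtained in a single step. The groupoid $G_\omega$ comes last, as the
fiberwise universal cover of a Lie groupoid that we already have. Only at that
point do we quote Lie's first theorem.

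Lemma \ref{propagate} is a version of the classical monodromy principle, and we
claim no novelty for it. Similar arguments occur in descent along acyclic maps
\cite{BL} and in Lie's second theorem for groupoids \cite{MM}. The step that we
have not seen elsewhere is its application to smooth structures in Section
\ref{smoothing}.

\medskip
{\bf Conventions:} As in \cite{Cr}, the base $M$ is connected, and $M$ and the
source fibers are Hausdorff and second countable. Other manifolds may be
non-Hausdorff. Numbered references to \cite{Cr} follow its arXiv version.

The circle $S^1=\R/\Z$ and its principal actions are written additively. Thus
two sections of a circle bundle differ by an $S^1$-valued function, and
\[ (\sigma+f)^*\theta=\sigma^*\theta+df \]
for smooth $\sigma$ and $f$. Together with the Poincar\'e lemma, this gives:
\begin{itemize}
\item[$(*)$] Over a ball or a product of balls, for each primitive $\lambda$ of
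$\omega$, a prequantum bundle has a smooth section $\sigma$ with
$\sigma^*\theta=\lambda$.
\end{itemize}
A map $e$ into a prequantum bundle is \emph{horizontal} if it is smooth and
$e^*\theta=0$. Isomorphisms of prequantum bundles cover the identity and
preserve the action and the connection.

\section{From groupoids to families}\label{families}

\subsection{Prequantizations}
Let $G$ be a Lie groupoid over $M$, with source $s$, target $t$, multiplication
$m$ and unit map $u(x)=1_x$. Let $G^{(k)}$ be the manifold of composable
$k$-tuples. We call $G$ \emph{$s$-simply connected} if its $s$-fibers are
connected and simply connected. A form $\eta$ on $G$ is \emph{multiplicative}
if $m^*\eta=pr_1^*\eta+pr_2^*\eta$ on $G^{(2)}$. Pulling this equation back
along $x\mapsto(1_x,1_x)$, and along $g\mapsto(g,h)$ for fixed $h$, shows that
$u^*\eta=0$ and that $\eta$ is right invariant along the $s$-fibers.

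For a group $K$, we write $K_M$ for the bundle of groups $M\times K$.

\begin{definition}\label{preq}
Let $\omega\in\Omega^2(G)$ be closed and multiplicative. A prequantization of
$(G,\omega)$ consists of:
\begin{itemize}
\item an extension of Lie groupoids
$S^1_M\stackrel{i}{\rmap}Q\stackrel{\pi}{\rmap}G$, with $i$ an embedding and
$\pi$ a submersion, which is central: $i(t(a),z)\,a=a\,i(s(a),z)$ for all
$a\in Q$ and $z\in S^1$;
\item a multiplicative 1-form $\theta$ on $Q$ which makes $Q$, with the action
$a+z:=i(t(a),z)\,a$, a prequantum bundle for $\omega$.
\end{itemize}
\end{definition}

The \emph{period bundle} $\cP(\omega)\subset\R_M$ and the \emph{structural
bundle} $\cS(\omega)$ are defined by
\[ \cP_x(\omega)=Per(\omega|_{s^{-1}(x)}),\qquad
   \cS(\omega)=\R_M/\cP(\omega). \]
We say that $\cS(\omega)$ is smooth if it has a manifold structure for which
the projection from $\R_M$ is a submersion.

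\subsection{The groupoid $G_\omega$}
This subsection is needed only in the last step of the proof of Theorem
\ref{main}. Let $A$ be the Lie algebroid of $G$, defined by right invariant
vector fields, and let $\rho$ be its anchor. Put $c=\omega|_A$. The algebroid
$A_c$ is $A\oplus\R$, with anchor $(\alpha,f)\mapsto\rho(\alpha)$ and bracket
\begin{equation}\label{bracket}
[(\alpha,f),(\beta,g)]=\big([\alpha,\beta],\
\mathcal{L}_{\rho(\alpha)}g-\mathcal{L}_{\rho(\beta)}f+c(\alpha,\beta)\big).
\end{equation}
By definition, $G_\omega=G(A_c)$, where $G(B)$ denotes the monodromy groupoid
of an algebroid $B$, that is, $B$-paths modulo $B$-homotopy. All we need to know
about $G(B)$ is its description when an integration of $B$ is \emph{given}.

\begin{theorem}[Lie I; {\cite[Sections 1 and 2]{CF}, \cite[Chapter 6]{MM}}]
\label{lieI}
Let $H$ be a Lie groupoid with connected $s$-fibers and algebroid $B$. Then
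$G(B)$ is smooth. It is the Lie groupoid of paths in the $s$-fibers of $H$
starting at units, modulo homotopy within the fibers with fixed ends, and
smooth families of such paths define smooth maps into it. The end-point map
$q:G(B)\rmap H$ is a morphism and a local diffeomorphism, and it restricts to
the universal covering of each $s$-fiber.
\end{theorem}

\subsection{Families}
Most of the argument uses only the following structure.

\begin{definition}
A family over $M$ is a submersion $p:X\rmap M$ together with a smooth section
$u$, such that the fibers $X_x=p^{-1}(x)$ are connected, simply connected,
Hausdorff and second countable. A prequantum bundle $Q$ over $X$ is based if it
is equipped with a horizontal map $e:M\rmap Q$ such that $\pi\circ e=u$.
\end{definition}

An $s$-simply connected groupoid gives two families. One is $s:G\rmap M$, with
the unit section. The other is $G^{(2)}\rmap M$, $(g,h)\mapsto s(g)$, with
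fibers $s^{-1}(x)\times t^{-1}(x)$ and section $x\mapsto(1_x,1_x)$. The first
will produce the bundle, and the second the multiplication.

A \emph{box} in a family is an open set identified with $V\times D$, where
$V\subset M$ is a coordinate ball, $D$ is an open ball, and $p$ becomes the
first projection. The sets $\{y\}\times D$ are its \emph{plaques}. Since $p$ is
a submersion, the boxes form a basis of the topology of $X$.

\section{Continuation along the fibers}\label{continuation}

\subsection{Monodromy with parameters}
In the next lemma, no separation axiom is imposed on $E$.

\begin{lemma}\label{propagate}
Let $(X,p,u)$ be a family and let $E\rmap X$ be a local homeomorphism. Suppose
that $X$ is covered by boxes $B$, each with a collection $\Sigma_B$ of
continuous sections $B\rmap E$, such that:
\begin{enumerate}
\item[(a)] every point of $E$ over $B$ lies on a member of $\Sigma_B$;
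\item[(b)] two members of $\Sigma_B$ that agree at a point agree on the plaque
through that point.
\end{enumerate}
Then, for every continuous lift $\varepsilon:M\rmap E$ of $u$, there is a
unique continuous section $\tau:X\rmap E$ with $\tau\circ u=\varepsilon$.
\end{lemma}

\begin{proof}
Continuous local sections of a local homeomorphism have open images. So (a) and
(b) say that the plaques are evenly covered, and $E$ restricts to a covering
space of each $X_x$. By Theorem \ref{monodromy}, there is a unique section
$\tau$ which is continuous on each fiber and satisfies
$\tau\circ u=\varepsilon$. Let $W\subset X$ be the largest open set on which
$\tau$ is continuous. We must show that $W=X$.

Let $B=V\times D$ be one of the given boxes. Suppose that $b$ is a continuous
section of $p$, defined near $x$ and with values in $B$, such that $\tau\circ b$
is continuous. We claim that $\{x\}\times D\subset W$. Choose
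$\kappa\in\Sigma_B$ passing through $\tau(b(x))$. Since $\kappa(B)$ is open, we
have $\tau(b(y))=\kappa(b(y))$ for all $y$ in a neighborhood $V'$ of $x$. Over
each plaque $\{y\}\times D$ with $y\in V'$, the maps $\tau$ and $\kappa$ are
then continuous sections of a covering which agree at one point, so they agree.
Hence $\tau=\kappa$ on $V'\times D$, which proves the claim.

Taking $b=u$ shows that $u(x)\in W$. Taking $b(y)=(y,d)$ with $d$ fixed shows
that a plaque which meets $W$ is contained in $W$. So $W\cap X_x$ is non-empty,
open and closed in the connected space $X_x$, and $W=X$.
\end{proof}

\subsection{A first consequence: rigidity}

\begin{corollary}\label{rigid}
Let $(Q,e)$ and $(Q',e')$ be based prequantum bundles for the same 2-form on a
family $X$. Then exactly one isomorphism $Q\rmap Q'$ takes $e$ to $e'$.
\end{corollary}

\begin{proof}
The circle bundle $L=Q'\otimes Q^{-1}$ is flat, and its horizontal sections are
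the isomorphisms $Q\rmap Q'$. Let $E$ be the set $L$, with the topology
generated by the images of local horizontal sections. Over a box $B$ there is a
horizontal section $\sigma$, by $(*)$. Any other is locally $\sigma$ plus a
constant, so $E|_B\cong B\times S^1$ with $S^1$ discrete. Thus
$\Sigma_B=\{\sigma+z:z\in S^1\}$ satisfies (a) and (b). The horizontal map
$\varepsilon=e'\otimes e^{-1}$ locally differs from $\sigma\circ u$ by a
constant, so it is continuous into $E$. Now apply Lemma \ref{propagate}.
\end{proof}

\section{Assembling the fibers}\label{smoothing}

\begin{theorem}\label{relative}
Let $(X,p,u)$ be a family, and let $\omega\in\Omega^2(X)$ be closed. If
$u^*\omega=0$ and $Per(\omega|_{X_x})\subset\Z$ for all $x\in M$, then $\omega$
has a based prequantum bundle.
\end{theorem}

\begin{proof}
For each $x$, use Theorem \ref{weil} to choose a prequantum bundle
$(Q_x,\theta_x)$ over $X_x$, and choose a point $e(x)\in Q_x$ over $u(x)$. Let
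$Q$ be the disjoint union of the $Q_x$. It is a set with a free $S^1$-action,
whose quotient is $X$.

A \emph{frame} on an open set $U\subset X$ is a pair $(\sigma,\lambda)$, where
$\lambda\in\Omega^1(U)$ satisfies $d\lambda=\omega$, and $\sigma:U\rmap Q$ is a
section which is smooth on each $U\cap X_x$ and satisfies
$\sigma^*\theta_x=\lambda$ there. Nothing is required of the dependence of
$\sigma$ on $x$. Every box carries a frame: choose a primitive $\lambda$, and
apply $(*)$ to each plaque.

Call two frames \emph{equivalent at} $g\in X$ if, on a neighborhood of $g$,
\begin{equation}\label{equiv}
\sigma'-\sigma\ \text{ is smooth}\qquad\text{and}\qquad
d(\sigma'-\sigma)=\lambda'-\lambda .
\end{equation}
Let $E$ be the set of pairs consisting of a point $g$ and an equivalence class
at $g$. Each frame defines a local section of $E\rmap X$. Since \eqref{equiv}
is an open condition on $g$, the images of these sections are a basis of a
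topology for which $E\rmap X$ is a local homeomorphism.

\smallskip
\emph{Step 1: $E$ satisfies the hypotheses of Lemma \ref{propagate}.}
Let $(\sigma,\lambda)$ and $(\sigma',\lambda')$ be two frames defined near $g$.
On a small box around $g$, write $\lambda'-\lambda=df$ with $f$ smooth. On each
plaque, $\sigma'-\sigma-f$ is smooth and has zero differential. Hence, near $g$,
\begin{equation}\label{compare}
\sigma'-\sigma=f+\varphi\circ p,\qquad df=\lambda'-\lambda,
\end{equation}
for some function $\varphi:M\rmap S^1$, possibly discontinuous. (Extend
$\varphi$ by zero outside the base of the small box.)

Now fix a frame $(\sigma,\lambda)$ on a box $B$. Let $\Sigma_B$ consist of the
sections of $E$ defined by the frames $(\sigma+\varphi\circ p,\lambda)$, where
$\varphi$ runs over all functions $M\rmap S^1$. Equation \eqref{compare} says
that any frame is equivalent at $g\in B$ to one of these, which is (a). The
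frames given by $\varphi$ and $\varphi'$ are equivalent at $g$ if and only if
$\varphi'-\varphi$ is constant near $p(g)$. This condition depends only on the
plaque of $g$, which is (b).

\smallskip
\emph{Step 2: there is a preferred lift of $u$.}
Call a frame on $U$ \emph{normalized} if $\sigma\circ u=e$ and $u^*\lambda=0$ on
$u^{-1}(U)$. Given $x$, choose a box $B=V\times D$ around $u(x)$ with
$u(V)\subset B$, and a frame $(\sigma,\lambda)$ on it. Then
\[ \big(\sigma+(e-\sigma\circ u)\circ p,\ \ \lambda-p^*u^*\lambda\big) \]
is a normalized frame. Indeed, $p^*u^*\lambda$ vanishes on the fibers, and it
is closed because $u^*\omega=0$.

Any two normalized frames defined at $u(x)$ are equivalent there. To see this,
pull \eqref{compare} back by $u$. We get $\varphi=-f\circ u$ and
$d(f\circ u)=0$ near $x$. So $\varphi$ is constant near $x$, and
\eqref{compare} becomes \eqref{equiv}.

Let $\varepsilon(x)\in E$ be the class at $u(x)$ of the normalized frames.
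Locally, $\varepsilon$ is represented by a single frame, so it is continuous.

\smallskip
\emph{Step 3: gluing.}
Lemma \ref{propagate} extends $\varepsilon$ to a continuous section $\tau$ of
$E$. Call a frame \emph{admissible} if it represents $\tau$ at every point of
its domain. By continuity, a frame which represents $\tau$ at one point is
admissible near that point. So the admissible frames cover $X$, and any two of
them satisfy \eqref{equiv} on their overlap.

The first half of \eqref{equiv} says that the trivializations
$(g,z)\mapsto\sigma(g)+z$ make $Q$ a smooth principal bundle. The second half
says that the forms $\lambda+dz$ glue to a connection $\theta$, and
$d\theta=\pi^*\omega$ because $d\lambda=\omega$. Finally, a normalized frame is
admissible near $u(x)$. Hence $e=\sigma\circ u$ is smooth near $x$, and
$e^*\theta=u^*\lambda=0$.
\end{proof}

\section{Prequantizing groupoids}\label{groupoids}

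We now come to the main result of \cite{Cr}.

\begin{theorem}[Crainic]\label{main}
Let $G$ be an $s$-simply connected Lie groupoid, not necessarily Hausdorff, and
let $\omega\in\Omega^2(G)$ be closed and multiplicative. The following are
equivalent:
\begin{enumerate}
\item[(i)] $(G,\omega)$ has a prequantization.
\item[(ii)] $\cP(\omega)\subset\Z_M$.
\end{enumerate}
When they hold, $G_\omega$ and $\cS(\omega)$ are smooth and form an extension
of Lie groupoids
\[ \cS(\omega)\rmap G_\omega\stackrel{\pi_\omega}{\rmap}G . \]
The groupoid $G_\omega$ carries a multiplicative 1-form $\theta_\omega$ which is
invariant under the induced action of $\R$ and satisfies
$d\theta_\omega=\pi_\omega^*\omega$ and $\theta_\omega(\frac{d}{dr})=1$, where
$\frac{d}{dr}$ generates the action. The prequantization is unique up to a
unique isomorphism, and it is the quotient of $(G_\omega,\theta_\omega)$ by
$\Z_M/\cP(\omega)$.
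\end{theorem}

\begin{proof}
The $s$-fibers of a prequantization are prequantum bundles over the $s$-fibers
of $G$, so (i) implies (ii) by Theorem \ref{weil}. Assume (ii) from now on.
Since $u^*\omega=0$, Theorem \ref{relative} gives a based prequantum bundle
$(Q,\theta,e)$ over the family $s:G\rmap M$. Define $s$ and $t$ on $Q$ by
composing with $\pi$.

\smallskip
\emph{Step 1: the multiplication.}
Over the family $G^{(2)}$, consider the bundles $pr_1^*Q\otimes pr_2^*Q$ and
$m^*Q$, based by $e\otimes e$ and $e$. They have the same curvature, because
$\omega$ is multiplicative. By Corollary \ref{rigid}, there is exactly one based
isomorphism between them. In other words, there is exactly one smooth map
$\mu:Q^{(2)}\rmap Q$, written $\mu(a,b)=ab$, which covers $m$ and satisfies
\begin{equation}\label{mult}
\begin{gathered}
(a+z)(b+w)=ab+z+w,\qquad e(x)e(x)=e(x),\\
\mu^*\theta=pr_1^*\theta+pr_2^*\theta .
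\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: the groupoid axioms.}
Suppose that two smooth maps from a connected manifold into $Q$ cover the same
map into $G$ and pull $\theta$ back to the same form. Their difference has zero
differential, so they coincide as soon as they agree at one point.

The manifolds $Q$, $Q^{(2)}$ and $Q^{(3)}$ are connected, since each maps onto
the previous one (and $Q$ onto $M$) by a submersion with connected fibers. On
$Q^{(3)}$, both $(ab)c$ and $a(bc)$ pull $\theta$ back to
$pr_1^*\theta+pr_2^*\theta+pr_3^*\theta$, and they agree at
$(e(x),e(x),e(x))$. So $\mu$ is associative. On $Q$, the maps $e(t(a))\,a$ and
$a\,e(s(a))$ pull $\theta$ back to $\theta$, because $e^*\theta=0$, and they fix
$e(x)$. So both equal $a$.

For $a\in Q$, choose $b$ over $\pi(a)^{-1}$, locally smoothly in $a$, and write
$ab=e(t(a))+z$. Then $b-z$ is a right inverse of $a$, and it depends smoothly on
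$a$. Since every arrow has a right inverse, $Q$ is a Lie groupoid. The map
$i(x,z)=e(x)+z$ embeds $S^1_M$ onto the kernel of $\pi$, and \eqref{mult} gives
$i(t(a),z)\,a=a+z=a\,i(s(a),z)$. Thus $(Q,\theta)$ is a prequantization, and (i)
holds.

\smallskip
\emph{Step 3: uniqueness.}
Any other prequantization $(Q',\theta')$ is based by its unit map, since a
multiplicative form pulls back to zero on the units. Its multiplication
satisfies \eqref{mult}, by Definition \ref{preq}. Corollary \ref{rigid} gives a
unique based isomorphism $Q\rmap Q'$. This isomorphism preserves the
multiplication, by the uniqueness in Step 1.

\smallskip
\emph{Step 4: the groupoid $G_\omega$.}
Let $Y$ and $Z$ be right invariant vector fields on $Q$, lying over
$\alpha,\beta\in\Gamma(A)$. Since $\theta$ and $\omega$ are right invariant
along the $s$-fibers, we have $\theta(Y)=-f\circ t$ and $\theta(Z)=-g\circ t$
for some $f,g\in C^\infty(M)$, and $d\theta(Y,Z)=c(\alpha,\beta)\circ t$. Hence
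\begin{align*}
-\theta([Y,Z])&=-Y(\theta(Z))+Z(\theta(Y))+d\theta(Y,Z)\\
&=\big(\mathcal{L}_{\rho(\alpha)}g-\mathcal{L}_{\rho(\beta)}f
   +c(\alpha,\beta)\big)\circ t .
\end{align*}
By \eqref{bracket}, the map $(d\pi,-\theta)$ identifies the algebroid of $Q$
with $A_c$. Theorem \ref{lieI} now shows that $G_\omega$ is smooth, and it
provides the fiberwise universal covering $q:G_\omega\rmap Q$. Put
$\pi_\omega=\pi\circ q$ and $\theta_\omega=q^*\theta$. Then $\pi_\omega$ is a
surjective submersion, $\theta_\omega$ is multiplicative, and
$d\theta_\omega=\pi_\omega^*\omega$.

Define a smooth map $j:\R_M\rmap G_\omega$ by letting $j(x,r)$ be the class of
the path $v\mapsto e(x)+vr$, $v\in[0,1]$. For $a\in G_\omega$, the two curves
$r\mapsto j(t(a),r)\,a$ and $r\mapsto a\,j(s(a),r)$ lie in one $s$-fiber, start
at $a$, and lift $r\mapsto q(a)+r$. By uniqueness of lifts they coincide and
define an action of $\R$, so $j$ is a morphism with central image. Since $q$ is
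equivariant, $\theta_\omega$ is invariant and $\theta_\omega(\frac{d}{dr})=1$.

By \eqref{pi1}, the fundamental group of the $s$-fiber of $Q$ over $x$ is
$\Z/\cP_x(\omega)$, generated by the circle through $e(x)$. This means that
\[ Ker(j)=\cP(\omega),\qquad Ker(q)=j(\Z_M). \]
It follows that the submanifold $K=Ker(\pi_\omega)=q^{-1}(i(S^1_M))$ equals
$j(\R_M)$. Both $q|_K$ and $q\circ j$ are local diffeomorphisms onto
$i(S^1_M)$, so $j:\R_M\rmap K$ is a local diffeomorphism too. Therefore
$\cS(\omega)=\R_M/\cP(\omega)\cong K$ is smooth, and we have the required
extension.

Finally, $q$ is a surjective local diffeomorphism with
$q^*\theta=\theta_\omega$, and its fibers are the orbits of
$Ker(q)\cong\Z_M/\cP(\omega)$. So $(Q,\theta)$ is the stated quotient.
\end{proof}

\begin{remark}\rm
If $G$ is Hausdorff, then so is the circle bundle $Q$, and its curvature
$\omega$ is integral. In this case (i) and (ii) are therefore also equivalent to
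the integrality of $\omega$, and to $Per(\omega)\subset\Z$, as in
\cite[Corollary 5.2]{Cr}.

The further condition $\cP(\omega)=M\times k\Z$ listed in that corollary is,
however, strictly stronger. Let $M$ be $S^2\times\R$ with one point of
$S^2\times\{0\}$ removed, and let $G=M\times_{\R}M$. Let
$\omega=t^*\nu-s^*\nu$, where $\nu$ is the pull-back of an area form of total
area $1$ on $S^2$. Then $G$ is Hausdorff, and its $s$-fibers are spheres, except
over $0\in\R$, where they are planes. The period group is $\Z$ for the spheres
and $0$ for the planes. So the fibers of $\cS(\omega)$ can jump even when $G$ is
Hausdorff. This is one reason why it is easier to construct $Q$ first and
$G_\omega$ afterwards.
\end{remark}

\end{document}
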